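\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\me}{\mathcal E}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator*{\esup}{ess\,sup}
\allowdisplaybreaks

\title[Hydrodynamic limit with an absorbing wall]{Knudsen layers and the sonic outflow condition for a Vlasov-Fokker-Planck/Navier-Stokes system with an absorbing wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Vlasov-Fokker-Planck equation coupled with the compressible Navier-Stokes system in a smooth bounded domain whose wall absorbs the particles. Under strong noise and local alignment, a kinetic boundary layer of amplitude one forms, and it determines the boundary condition of the limiting Euler/Navier-Stokes system. We show that this condition is an inequality: the particles leave the domain at sonic or supersonic speed. First, the nonlinear half-space problem is solvable if and only if the Mach number at infinity is at least one. Second, finite-entropy weak solutions with well-prepared data converge to any strong solution of the limiting system that satisfies the inequality. There is no smallness assumption, and the strong solution may have a centered rarefaction wave or a square-root singularity at the wall. For arbitrary regular data we also compute the initial deposition rate. The main idea is to construct layers that are more log-concave in velocity than a Maxwellian. Such layers are stable in relative entropy against perturbations of any size.
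\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the hydrodynamic limit of a thin spray in a container that captures every particle reaching its wall. Let $\om\subset\R^3$ be a bounded domain with smooth boundary. The particles have distribution $f(x,\xi,t)$, and the carrier fluid has density $n(x,t)$ and velocity $v(x,t)$. In any velocity dimension we write
\[
\rho_f=\int f\,d\xi,\qquad \rho_fu_f=\int \xi f\,d\xi,\qquad J_f=\nabla_\xi f+(\xi-u_f)f,\qquad D(f)=\int\frac{|J_f|^2}{f}\,d\xi .
\]
Note that $\int J_f\,d\xi=0$. We study the system of Choi and Jung \cite{CJ},
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t f+\xi\cdot\nabla f+\nabla_\xi\cdot((v-\xi)f)=\frac1\e\nabla_\xi\cdot J_f,\\
&\pa_t n+\nabla\cdot(nv)=0,\\
&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma-\Delta v=\rho_f(u_f-v),
\end{aligned}
\end{equation}
where $\gamma>3/2$ is fixed and $\e\to0$.

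\subsection{Boundary conditions}
Let $d(x)$ be the distance to $\pa\om$, and let $r$ be a smooth vector field on $\bar\om$ equal to $-\nabla d$ near $\pa\om$. Thus $r$ extends the outward unit normal. Set $\Sigma_\pm=\{(x,\xi)\in\pa\om\times\R^3:\pm\xi\cdot r>0\}$, and let $d\mu=(\xi\cdot r)\,dS\,d\xi$ on $\Sigma_+$. We impose
\begin{equation}\label{abs}
f=0\quad\text{on }\Sigma_-,\qquad v=0\quad\text{on }\pa\om .
\end{equation}
This is the basic model for deposition of droplets on a wall.

Choi and Jung construct weak solutions for many wall laws, including prescribed inflow. They point out that their hydrodynamic limit covers only specular reflection. In that case a Maxwellian with $u\cdot r=0$ satisfies the kinetic boundary condition, and there is no layer at leading order. In contrast, no positive Maxwellian satisfies \eqref{abs}.

\subsection{Formal hydrodynamic limit}
Away from the wall, $f$ should approach $M_{\rho,u}=\rho(2\pi)^{-3/2}e^{-|\xi-u|^2/2}$, where
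\begin{equation}\label{lim}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0, &&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=\rho(v-u),\\
&\pa_t n+\nabla\cdot(nv)=0, &&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma-\Delta v=\rho(u-v).
\end{aligned}
\end{equation}
Taking moments in \eqref{abs} gives only $u\cdot r\ge0$, which does not determine the solution. To see more, put $y=d(x)/\e$ and $p=\xi\cdot r(x)$. After factoring out the density and the Gaussian in the tangential velocity, one finds the half-space problem
\begin{equation}\label{half}
-p\,\pa_yF=\pa_pJ_F\quad(y>0),\qquad F(0,p)=0\quad(p<0),\qquad F(\infty,p)=M_b(p):=\frac{e^{-(p-b)^2/2}}{\sqrt{2\pi}},
\end{equation}
with $b=u\cdot r$. This problem is nonlinear and has no small parameter. We shall prove that it is solvable exactly when $b\ge1$. The sound speed of the particle phase is $1$, so the boundary conditions for \eqref{lim} should be
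\begin{equation}\label{bohm}
u\cdot r\ge1\quad\text{and}\quad v=0\qquad\text{on }\pa\om .
\end{equation}
The first is a set-valued boundary condition of the kind introduced by Dubois and LeFloch \cite{DL}. It has the form of the Bohm criterion for plasma sheaths \cite{SuT}, but here it is produced by collisions and not by an electric field.

\subsection{Main results}
We begin with the half-space problem.

\begin{definition}\label{Dlayer}
A Knudsen layer with far-field velocity $b\in\R$ is a function $F\ge0$ on $(0,\infty)\times\R$, together with a trace $F_+(p)\ge0$, $p>0$, with the following properties. The quantity $\int(1+p^2)|F-M_b|\,dp$ is bounded and tends to $0$ as $y\to\infty$. For all $\varphi\in C_c^1([0,\infty)\times\R)$,
\begin{equation}\label{Lweak}
\int_0^\infty pF_+\varphi(0,p)\,dp+\iint(pF\,\pa_y\varphi+J_F\,\pa_p\varphi)\,dp\,dy=0 .
\end{equation}
Finally, the $H$-theorem holds:
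\begin{equation}\label{Lent}
\int_0^\infty D(F)\,dy+\int_0^\infty pF_+\log\frac{F_+}{M_b}\,dp\le0 .
\end{equation}
\end{definition}

\begin{theorem}\label{Tlayer}
A Knudsen layer with far-field velocity $b$ exists if and only if $b\ge1$. For $b\ge1$ there is one such that, for a.e.\ $y$, the function $F(y,\cdot)/M_b$ is nondecreasing and log-concave, and $0\le u_F(y)-b\le1/(b+y)$.
\end{theorem}

Half-space problems of condensation are surveyed in \cite{BGS}. For the Boltzmann equation they are well understood after linearization \cite{CGS} and near a Maxwellian \cite{BG,JLWY,LY,UYY}. Far from equilibrium, there is an existence result for a truncated collision model \cite{AN}, and entropy inequalities give necessary conditions on the far field \cite{BBW,BGH}. For \eqref{half}, Theorem \ref{Tlayer} gives the exact range of solvability, including the sonic endpoint.

We turn to the limiting system. Solutions of \eqref{lim}, \eqref{bohm} need not be Lipschitz. If $u_0\cdot r<1$, a centered rarefaction wave leaves the wall at $t=0$. Where the outflow remains sonic, $u\cdot r$ may behave like $1-c\sqrt d$. The next definition allows both. Let $\mathcal X_T$ be the set of pairs $(n,v)$ with $v$ bounded and
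\[
\log n\in L^\infty(0,T;W^{1,6}),\quad \pa_tn\in L^\infty(0,T;L^6),\quad v\in L^2(0,T;W^{2,6}\cap H_0^1),\quad\pa_tv\in L^2(0,T;L^6).
\]

\begin{definition}\label{Dstrong}
A strong solution of \eqref{lim}, \eqref{bohm} on $[0,T]$ is a solution $(\rho,u,n,v)$ of \eqref{lim} such that $(n,v)\in\mathcal X_T$ and:
\begin{itemize}
\item[(i)] $(\log\rho,u)$ is bounded, and locally Lipschitz on $\om\times[0,T]$;
\item[(ii)] $d(x)|\nabla(\log\rho,u)|\le C$ and $\nabla u+\nabla u^T\ge-C\,\mathbb I$ a.e.;
\item[(iii)] $\int_0^T\!\int_{\pa\om}\big(1-u(x-\kappa r(x),t)\cdot r(x)\big)_+\,dS\,dt\to0$ as $\kappa\downarrow0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{Tstrong}
Let $n_0\in H^2(\om)$, $\inf n_0>0$ and $v_0\in H^3\cap H_0^1(\om)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\log\rho_0,u_0\in H^3(\om)$ and $u_0\cdot r>1$ on $\pa\om$;
\item[(b)] $\om$ is a spherical shell, all data are radial, and $\log\rho_0,u_0$ are Lipschitz.
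\end{itemize}
Then a strong solution with these data exists on some interval $[0,T]$, $T>0$.
\end{theorem}

Part (a) follows from classical arguments \cite{Ka,Va}. In part (b) nothing is required of $u_0$ at the wall, and the inequality \eqref{bohm} acts as an obstacle condition.

For \eqref{sys} we use the entropy
\[
\mathcal F=\iint f\Big(\log f+\frac{|\xi|^2}2\Big)\,dx\,d\xi+\int\Big(\frac12n|v|^2+\frac{n^\gamma}{\gamma-1}\Big)dx .
\]

\begin{definition}\label{Dweak}
A weak solution of \eqref{sys}, \eqref{abs} on $[0,T]$ consists of $f,n\ge0$, $v\in L^2(0,T;H^1_0)$ and a trace $f_+\ge0$ on $\Sigma_+\times(0,T)$ such that:
\begin{itemize}
\item[(i)] the fluid equations hold weakly with their initial data, and test functions in the continuity equation need not vanish on $\pa\om$;
\item[(ii)] for all $t\le T$ and $\varphi\in C^1_c(\bar\om\times\R^3\times[0,T])$,
\begin{equation}\label{green}
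\Big[\iint f\varphi\Big]_0^t+\int_0^t\!\!\int_{\Sigma_+}f_+\varphi\,d\mu
=\int_0^t\!\!\iint f\big(\pa_t\varphi+\xi\cdot\nabla\varphi+(v-\xi)\cdot\nabla_\xi\varphi\big)-\frac1\e\int_0^t\!\!\iint J_f\cdot\nabla_\xi\varphi ;
\end{equation}
\item[(iii)] $\mathcal F(0)<\infty$ and, for a.e.\ $t$,
\begin{equation}\label{ent}
\begin{aligned}
\mathcal F(t)&+\int_0^t\!\!\int_\om\Big(\frac{D(f)}\e+|\nabla v|^2+\int|v-\xi|^2f\,d\xi\Big)\\
&+\int_0^t\!\!\int_{\Sigma_+}f_+\Big(\log f_++\frac{|\xi|^2}2\Big)d\mu\le\mathcal F(0)+3\int_0^t\!\!\int_\om\rho_f<\infty .
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

For the existence of global weak solutions when $f_0$ is also bounded, see \cite[Theorem 3.2 and Remark 3.2]{CJ} with zero inflow, and also \cite{CS,MV1}. The boundary integral in \cite{CJ} has an extra nonnegative term, which we have dropped.

Put $\pi(n)=n^\gamma/(\gamma-1)$ and
\[
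P(a|\bar a)=a\log(a/\bar a)-a+\bar a,\qquad \tilde P(n|\bar n)=\pi(n)-\pi(\bar n)-\pi'(\bar n)(n-\bar n).
\]
The relative entropy of a weak solution with respect to a state $\bar V=(\bar\rho,\bar u,\bar n,\bar v)$ is
\[
\me^\e[\bar V](t)=\iint P(f^\e|M_{\bar\rho,\bar u})\,dx\,d\xi+\int\Big(\frac12n^\e|v^\e-\bar v|^2+\tilde P(n^\e|\bar n)\Big)dx .
\]
Our main result is the following.

\begin{theorem}\label{Tmain}
Let $V=(\rho,u,n,v)$ be a strong solution of \eqref{lim}, \eqref{bohm} on $[0,T]$. Let $(f^\e,n^\e,v^\e)$ be weak solutions of \eqref{sys}, \eqref{abs} with $\me^\e[V](0)\to0$. Then
\[
\esup_{0\le t\le T}\me^\e[V](t)+\int_0^T\!\!\int_\om|\nabla(v^\e-v)|^2\,dx\,dt\to0 .
\]
In particular, $f^\e\to M_{\rho,u}$ in $L^\infty(0,T;L^1)$ and $n^\e\to n$ in $L^\infty(0,T;L^\gamma)$.
\end{theorem}

The estimate behind this theorem also gives the deposition rate. No strong solution, symmetry or compatibility condition on $u_0$ is needed for this.

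\begin{corollary}\label{Cdep}
Let $\log\rho_0,u_0,\log n_0$ be Lipschitz on $\bar\om$ and let $v_0\in W^{2,\infty}\cap H^1_0$. Suppose that the weak solutions satisfy $\me^\e[(\rho_0,u_0,n_0,v_0)](0)\to0$. Then, for every Lipschitz $\phi(x)$ and all small $\tau>0$,
\[
\limsup_{\e\to0}\Big|\frac1\tau\int_0^\tau\!\!\int_{\Sigma_+}f^\e_+\phi\,d\mu\,dt-\int_{\pa\om}\rho_0\,\mathfrak j(u_0\cdot r)\,\phi\,dS\Big|\le C\sqrt\tau,
\qquad
\mathfrak j(s)=\begin{cases}e^{s-1},&s\le1,\\ s,&s\ge1.\end{cases}
\]
\end{corollary}

Thus a cloud at rest is deposited at the rate $\rho_0/e$. Neglecting the layer and using the outgoing half of the Maxwellian would give the wrong value $\rho_0/\sqrt{2\pi}$.

\begin{remark}
We obtain no rate in $\e$, and we do not prove uniqueness of the layer. For subsonic data without symmetry we do not construct a strong solution. In that case Theorem \ref{Tmain} is conditional, while Corollary \ref{Cdep} and Proposition \ref{Prel} below are not.
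\end{remark}

The relative entropy method \cite{Da} was applied to limits of this type in \cite{BV,CCK,CJ,KMT,MV2}, and recently in \cite{CK,ShT}. We take the computation for the viscous fluid from \cite{FJN}, and the use of a one-sided bound on $\nabla u$ from the theory of rarefaction waves \cite{FK}. In one dimension, Berthelin and Bouchut \cite{BB} derived weak entropy boundary conditions from a BGK model with a complete family of entropies. For \eqref{sys} only one entropy is available. To our knowledge, Theorem \ref{Tmain} is the first multidimensional compressible Euler limit of weak kinetic solutions through a Knudsen layer of amplitude one.

The difficulty is that the relative entropy balance has a wall term of order one with the wrong sign, even for supersonic outflow. It must be compensated, with no loss in the constant, by the dissipation within distance $O(\e)$ of the wall. We prove this by testing the kinetic equation with a truncated logarithm of the layer. The resulting quadratic expression has a sign when $F/M_b$ is log-concave in $p$. To construct such layers, we show that a convex mean velocity produces a log-concave and log-submodular solution of the linear problem, and that such a solution in turn produces a convex velocity profile.

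Section \ref{S2} proves the hydrodynamic limit, assuming one proposition on the test functions. Section \ref{S3} proves that proposition and Theorem \ref{Tlayer}. Section \ref{S4} proves Theorem \ref{Tstrong}.

\section{Hydrodynamic limit: from absorption to sonic outflow}\label{S2}

In this section we consider weak solutions with $\e\le1$ and $\sup_\e\mathcal F^\e(0)<\infty$. Until Section \ref{S24} we drop the index $\e$ and write $\rho,u,J$ for $\rho_f,u_f,J_f$.

\subsection{Entropy estimates}
By mollification and truncation, \eqref{green} holds for Lipschitz $\varphi$ with compact support. It also holds for $\varphi$ affine in $\xi$ with Lipschitz coefficients, and then the term with $J$ vanishes. In particular the mass does not increase. Since $f\log^-f\le\frac14|\xi|^2f+Ce^{-|\xi|^2/8}$, \eqref{ent} gives
\begin{equation}\label{apri}
\begin{aligned}
&\esup_t\Big(\iint(1+|\xi|^2+|\log f|)f+\int(n|v|^2+n^\gamma)\Big)\\
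&\qquad+\int_0^T\!\!\int_\om\Big(\frac{D(f)}\e+\int|v-\xi|^2f\,d\xi\Big)+\int_0^T\!\!\int_{\Sigma_+}(1+|\xi|^2)f_+\,d\mu\le C .
\end{aligned}
\end{equation}
The bounds on $f(t)$ hold for every $t$ by weak continuity. Hence $\int(1+|\xi|)f\,d\xi$ is equi-integrable on $\om$, uniformly in $t$ and $\e$.

\begin{lemma}\label{Ltrace}
Let $\omega\ge0$ be bounded with compact support in $[0,\infty)$. For small $\e$,
\[
\frac1\e\int_0^T\!\!\iint\omega(d/\e)\,(\xi\cdot r)^2f\le C\|\omega\|_{L^1},
\]
where $C$ does not depend on $\omega$ or $\e$.
\end{lemma}

\begin{proof}
Use $\varphi=(\xi\cdot r)\int_{d/\e}^\infty\omega$ in \eqref{green}. We have $\xi\cdot\nabla\varphi=\e^{-1}\omega(d/\e)(\xi\cdot r)^2+O(\|\omega\|_{L^1}|\xi|^2)$. All other terms are $O(\|\omega\|_{L^1})$ by \eqref{apri}.
\end{proof}

\subsection{Entropy balance at the wall}
The next proposition contains all that we need from the half-space problem. It is proved in Section \ref{S34}.

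\begin{proposition}\label{Pcor}
Let $b\ge1$, $\delta>0$ and $N\ge1$, and write $p=\xi_1$ for $\xi\in\R^N$. There are
\begin{itemize}
\item a compactly supported Lipschitz function $\Theta$ on $[0,\infty)\times\R^N$, which is a Lipschitz function of $(y,p)$ times a $C^1$ function of $|\xi|$,
\item a bounded compactly supported function $\omega(y)\ge0$ with $\|\omega\|_{L^1}\le\delta$, and a function $H(p)\ge0$,
\end{itemize}
with the following properties. For a.e.\ $y$, and all $f(\xi)\ge0$ with $\int(1+|\xi|^2)f\,d\xi+D(f)<\infty$,
\begin{equation}\label{cor1}
\int\big(J_f\cdot\nabla_\xi\Theta+pf\,\pa_y\Theta\big)d\xi\le(1+\delta)D(f)+\omega(y)\int p^2f\,d\xi .
\end{equation}
Moreover,
\begin{equation}\label{cor2}
e^{\Theta(0,\xi)}\le H(p)+\delta(1+|\xi|),\qquad\int_0^\infty pM_bH\,dp\le b+\delta .
\end{equation}
\end{proposition}

\begin{lemma}\label{Lwall}
Let $(\log\bar\rho,\bar u)$ be Lipschitz on $\bar\om\times[0,T]$. Put $\bar M=M_{\bar\rho,\bar u}$ and
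\[
\mathcal B(t)=\frac1\e\int_0^t\!\!\int_\om D(f)+\int_0^t\!\!\int_{\Sigma_+}f_+\Big(\log\frac{f_+}{\bar M}-1\Big)d\mu+\int_0^t\!\!\int_{\pa\om}\bar\rho\,\bar u\cdot r\,dS .
\]
Then, uniformly in $t\le T$ as $\e\to0$,
\[
\mathcal B(t)\ge-2\int_0^t\!\!\int_{\pa\om}\bar\rho\,(1-\bar u\cdot r)_+\,dS-o(1).
\]
\end{lemma}

\begin{proof}
Put $s=\bar u\cdot r$ and $s_*=\max\{s,1\}$. Fix $h\in(0,1)$. Choose numbers $b_1,\dots,b_k$ and a Lipschitz partition of unity $\zeta_i(x,t)$ such that $s_*\le b_i\le s_*+h$ on the support of $\zeta_i$. For $\delta\in(0,1)$, let $\Theta_i,\omega_i$ be given by Proposition \ref{Pcor} with $b=b_i$ and $N=3$. Define
\[
\varphi=\sum_i\zeta_i(x,t)\,\Theta_i(d(x)/\e,\xi),
\]
where now $p=\xi\cdot r(x)$. This function is supported in a strip of width $O(\e)$, and there
\[
\pa_t\varphi+\xi\cdot\nabla\varphi=-\frac p\e\sum_i\zeta_i\,\pa_y\Theta_i+O(1).
\]
The mass in the strip tends to zero uniformly in $t$. By this and \eqref{apri}, the $O(1)$ term, the drag term and the endpoint terms in \eqref{green} are $o(1)$. Then \eqref{cor1} and Lemma \ref{Ltrace} give
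\begin{equation}\label{w1}
\frac1\e\int_0^t\!\!\int_\om D(f)+\int_0^t\!\!\int_{\Sigma_+}f_+\varphi\,d\mu\ge-Ck\delta-o(1).
\end{equation}

Young's inequality gives $f_+(\log(f_+/\bar M)-1)\ge f_+\varphi-\bar Me^\varphi$. For $p>0$ and $s\le b$ we have $M_s(p)\le e^{(b^2-s^2)/2}M_b(p)$. By convexity of the exponential and \eqref{cor2}, on $\pa\om$,
\[
\int_{p>0}p\bar Me^\varphi d\xi\le\bar\rho\,s_*e^{(s_*^2-s^2)/2}+C(h+\delta)\le\bar\rho\big(s+2(1-s)_+\big)+C(h+\delta).
\]
The last step uses that $s\mapsto e^{(1-s^2)/2}$ is $1$-Lipschitz. With \eqref{w1}, this proves the claim up to an error $C(h+k\delta)$. Choose first $h$ and then $\delta$ small.
\end{proof}

\subsection{Relative entropy estimates}
Call $\bar V=(\bar\rho,\bar u,\bar n,\bar v)$ a test state on $[0,\tau]$, $\tau\le T$, if $(\log\bar\rho,\bar u)$ is Lipschitz on $\bar\om\times[0,\tau]$ and $(\bar n,\bar v)\in\mathcal X_\tau$. With $\bar a=\bar u-\bar v$ and $\bar D_t=\pa_t+\bar u\cdot\nabla$, its residual $R=(R_1,\dots,R_4)$ is
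\begin{align*}
R_1&=\bar D_t\log\bar\rho+\nabla\cdot\bar u,& R_2&=\bar D_t\bar u+\nabla\log\bar\rho+\bar a,\\
R_3&=\pa_t\bar n+\nabla\cdot(\bar n\bar v),& R_4&=\pa_t\bar v+\bar v\cdot\nabla\bar v+\nabla\pi'(\bar n)-(\Delta\bar v+\bar\rho\bar a)/\bar n .
\end{align*}

\begin{proposition}\label{Prel}
Suppose that a test state satisfies
\[
\|(\log\bar\rho,\bar u,\log\bar n,\bar v,R)\|_{L^\infty}+\|\bar v\|_{L^2(0,\tau;W^{2,6})}\le\Lambda,\qquad\nabla\bar u+\nabla\bar u^T\ge-\Lambda\mathbb I .
\]
Then
\begin{align*}
&\limsup_{\e\to0}\Big(\esup_{t\le\tau}\me^\e[\bar V](t)+\int_0^\tau\|\nabla(v-\bar v)\|_{L^2}^2\Big)\\
&\qquad\le C\Big(\limsup_{\e\to0}\me^\e[\bar V](0)+\tau\int_0^\tau\|R\|_{L^2}^2+\int_0^\tau\!\!\int_{\pa\om}(1-\bar u\cdot r)_+\Big).
\end{align*}
Here $C$ depends only on $\Lambda,\om,T,\gamma$ and $\sup_\e\mathcal F^\e(0)$. It does not depend on the Lipschitz constant of $(\log\bar\rho,\bar u)$.
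\end{proposition}

\begin{proof}
Write $\me=\me^\e[\bar V]$, $a=u-v$, and
\[
\Pi=\int\big((\xi-u)\otimes(\xi-u)-\mathbb I\big)f\,d\xi=\int(\xi-u)\otimes J\,d\xi .
\]
Then $\int|v-\xi|^2f\,d\xi-3\rho=\rho|a|^2+\operatorname{tr}\Pi$.

The function $\varphi=1+\log\bar M+|\xi|^2/2$ is affine in $\xi$, with $\nabla_\xi\varphi=\bar u$. We use it in \eqref{green}, noting that
\[
\int f(\pa_t+\xi\cdot\nabla)\varphi\,d\xi=\rho R_1+\rho(u-\bar u)\cdot(R_2-\bar a)+\big(\rho(u-\bar u)^{\otimes2}+\Pi\big):\nabla\bar u .
\]
Also $\frac d{dt}\int\bar\rho=\int\bar\rho R_1-\int_{\pa\om}\bar\rho\bar u\cdot r$.

Next we test the momentum equation with $\bar v$, and the continuity equation with $|\bar v|^2/2-\pi'(\bar n)$. This is allowed because $n,nv\in L^\infty(0,T;L^{6/5})$ and $\nabla\bar v\in L^2(0,\tau;L^\infty)$. We get
\begin{align*}
\Big[\int\Big(\frac n2|\bar v|^2-nv\cdot\bar v-n\pi'(\bar n)+\bar n^\gamma\Big)\Big]_0^t
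=\int_0^t\!\!\int&\Big(n\big(\pa_t\bar v+v\cdot\nabla\bar v+\nabla\pi'(\bar n)\big)\cdot(\bar v-v)+\nabla v:\nabla\bar v-\rho a\cdot\bar v\\
&+(\bar n-n)(\pa_t+\bar v\cdot\nabla)\pi'(\bar n)-(n^\gamma-\bar n^\gamma)\nabla\cdot\bar v\Big).
\end{align*}
Combining these identities with \eqref{ent} and inserting $R_3,R_4$ yields
\begin{equation}\label{rel}
\me(t)+\mathcal B(t)+\int_0^t\mathcal D\le\me(0)+\int_0^t\sum_{i=1}^5K_i,\qquad\mathcal D=\int\big(|\nabla(v-\bar v)|^2+\rho|a-\bar a|^2\big),
\end{equation}
where
\begin{align*}
K_1&=-\int\Pi:(\nabla\bar u+\mathbb I),\\
K_2&=-\int\big(\rho(u-\bar u)^{\otimes2}:\nabla\bar u+n(v-\bar v)^{\otimes2}:\nabla\bar v+(\gamma-1)\tilde P(n|\bar n)\nabla\cdot\bar v\big),\\
K_3&=\int(\rho-\bar\rho)\,\bar a\cdot(v-\bar v),\qquad
K_4=\int\frac{\bar n-n}{\bar n}(\Delta\bar v+\bar\rho\bar a)\cdot(v-\bar v),\\
K_5&=\int\big((\bar\rho-\rho)R_1-\rho(u-\bar u)\cdot R_2+(\bar n-n)\pi''(\bar n)R_3-n(v-\bar v)\cdot R_4\big).
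\end{align*}

We have $\int P(f|\bar M)\,d\xi\ge P(\rho|\bar\rho)+\frac12\rho|u-\bar u|^2$. Together with the elementary lower bounds for $P$ and $\tilde P$, this gives
\begin{equation}\label{coer}
\int\Big((\sqrt\rho-\sqrt{\bar\rho})^2+\rho|u-\bar u|^2+n|v-\bar v|^2+(n-\bar n)^2\mathbf 1_{n\le2\bar n}+n^\gamma\mathbf 1_{n>2\bar n}\Big)\le C\me .
\end{equation}
Moreover $\me\le C$ by \eqref{apri}.

\smallskip
\noindent$\diamond$ (Estimates for $K_1$ and $K_2$) By the Cauchy-Schwarz inequality and \eqref{apri}, $\int_0^T\|\Pi\|_{L^1}\le C\sqrt\e$. Hence $\int_0^\tau|K_1|\to0$. In $K_2$ only the lower bound for $\nabla\bar u+\nabla\bar u^T$ is needed, and $K_2\le C(1+\|\nabla\bar v\|_{L^\infty})\me$.

\smallskip
\noindent$\diamond$ (Estimate for $K_3$) Since $\rho|v-\bar v|^2\le2\rho|a-\bar a|^2+2\rho|u-\bar u|^2$, Poincar\'e's inequality gives
\[
K_3\le C\me^{1/2}\Big(\int(\rho+\bar\rho)|v-\bar v|^2\Big)^{1/2}\le\tfrac14\mathcal D+C\me .
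\]

\noindent$\diamond$ (Estimate for $K_4$) By \eqref{coer} and $\gamma>3/2$, we have $\|n-\bar n\|_{L^{3/2}}\le C(\me^{1/2}+\me^{2/3})\le C\me^{1/2}$. The H\"older and Sobolev inequalities give $K_4\le\frac14\mathcal D+C(1+\|\Delta\bar v\|_{L^6}^2)\me$.

\smallskip
\noindent$\diamond$ (Estimate for $K_5$) Write $\sqrt\rho=\sqrt{\bar\rho}+(\sqrt\rho-\sqrt{\bar\rho})$. For bounded $\psi$, \eqref{coer} gives
\begin{equation}\label{mom}
\int\big(|\rho-\bar\rho|+\rho|u-\bar u|\big)|\psi|\le C\me^{1/2}\|\psi\|_{L^2}+C\me\|\psi\|_{L^\infty}.
\end{equation}
The same holds for $(n,v)$. Thus $K_5\le C(1+\tau^{-1})\me+\tau\|R\|_{L^2}^2$.

\smallskip
Insert these bounds and Lemma \ref{Lwall} into \eqref{rel}, and apply Gr\"onwall's lemma on $[0,\tau]$.
\end{proof}

\subsection{Hydrodynamic limit}\label{S24}

\subsubsection{Proof of Theorem \ref{Tmain}}
The hypothesis on the data implies that $\mathcal F^\e(0)$ is bounded. Let $X_\kappa(x)=x-\kappa r(x)$. For small $\kappa>0$, $X_\kappa$ maps $\bar\om$ into $\{x\in\om:d\ge\kappa\}$. Hence $V_\kappa=(\rho\circ X_\kappa,u\circ X_\kappa,n,v)$ is a test state.

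The gradient of $(\log\rho,u)\circ X_\kappa$ differs from $(\nabla(\log\rho,u))\circ X_\kappa$ by at most $C\kappa|\nabla(\log\rho,u)|\circ X_\kappa$. By Definition \ref{Dstrong} (ii), this is bounded and tends to zero a.e. So $V_\kappa$ satisfies the hypotheses of Proposition \ref{Prel} with $\Lambda$ independent of $\kappa$, and its residual tends to zero in $L^2$. The boundary term tends to zero by Definition \ref{Dstrong} (iii).

Finally,
\[
|\me^\e[V_\kappa]-\me^\e[V]|\le C\int\big|(\log\rho,u)\circ X_\kappa-(\log\rho,u)\big|\Big(1+\int(1+|\xi|)f^\e d\xi\Big)dx .
\]
By equi-integrability, this tends to zero as $\kappa\to0$, uniformly in $t$ and $\e$. Apply Proposition \ref{Prel} with $\tau=T$ and let $\kappa\to0$. \qed

\subsubsection{Proof of Corollary \ref{Cdep}}
We use an approximate rarefaction wave as test state. For $0\le t\le\tau$ put $t'=t+\tau^2$ and
\[
\lambda=\big(1-u_0\cdot r-d/t'\big)_+,\qquad\bar V=(\rho_0e^{-\lambda},\,u_0+\lambda r,\,n_0,\,v_0).
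\]
The function $\lambda$ is bounded and supported in $\{d\le Ct'\}$. Where $\lambda>0$ we have $\bar u\cdot r=1-d/t'$, and therefore
\[
\nabla\lambda=\frac r{t'}+O(1),\qquad\bar D_t\lambda=\frac1{t'}+O(1),\qquad\nabla\bar u=\frac{r\otimes r}{t'}+O(1).
\]
The singular terms cancel in $R_1$ and $R_2$. So Proposition \ref{Prel} applies with $\Lambda$ independent of $\tau$. On $\pa\om$ we have $\bar u\cdot r\ge1$ and $\bar\rho\bar u\cdot r=\rho_0\,\mathfrak j(u_0\cdot r)$. At $t=0$, $\bar V$ differs from the data only in a strip of width $O(\tau^2)$. It follows that
\[
\limsup_{\e\to0}\ \esup_{t\le\tau}\me^\e[\bar V](t)\le C\tau^2 .
\]

Let $\phi_\tau=\phi\,(1-d/\tau)_+$. By \eqref{green} and the definition of $R_1$,
\[
\int_0^\tau\!\!\int_{\Sigma_+}f_+^\e\phi\,d\mu-\int_0^\tau\!\!\int_{\pa\om}\bar\rho\bar u\cdot r\,\phi
=-\Big[\int(\rho^\e-\bar\rho)\phi_\tau\Big]_0^\tau+\int_0^\tau\!\!\int\big((\rho^\e u^\e-\bar\rho\bar u)\cdot\nabla\phi_\tau-\bar\rho R_1\phi_\tau\big),
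\]
where $\rho^\e,u^\e$ are the moments of $f^\e$. Use \eqref{mom} with $\psi=\mathbf 1_{d<\tau}$, the bound $|\nabla\phi_\tau|\le C/\tau$, and weak continuity of $\rho^\e$ in time. The right-hand side is then $O(\tau^{3/2})$ in the limit $\e\to0$. \qed

\section{Existence and structure of Knudsen layers}\label{S3}

Fix $b\ge1$ and $\sigma\in(0,1)$, and put $L=\sigma^{-1}\log2$. Let $\mathscr C$ be the set of continuous, convex, nonincreasing functions $U:[0,\infty)\to[b,2b]$ with $U=b$ on $[L,\infty)$. It is a compact convex subset of $L^1(0,L)$, and convergence in $\mathscr C$ is locally uniform on $(0,\infty)$. We extend $U$ by $U(0)$ to $y<0$. We first solve \eqref{half} with $u_F$ replaced by $U\in\mathscr C$, in the variables $y$ and $z=y+p$.

\subsection{An invariant class of functions}
Let $\mathscr K$ be the set of log-concave functions $w:\R^2\to[0,1]$ that are nondecreasing in each variable and satisfy
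\begin{equation}\label{sub}
w(X)\,w(X+k+k')\le w(X+k)\,w(X+k')\qquad\text{for }X\in\R^2,\ k,k'\in[0,\infty)^2 .
\end{equation}
This set is closed under pointwise limits. For a nondecreasing log-concave $w$, it suffices to check \eqref{sub} when $k$ and $k'$ lie on different coordinate axes. Indeed, we may assume $w(X)>0$. Then the second difference of $\log w$ in \eqref{sub} is a sum of four second differences along the axes, and two of them are nonpositive by concavity.

For $0<h<1$ and a standard normal variable $G$, define
\[
S_hw(y,z)=\mathbf 1_{y>0}\,e^{-hb(U(y)-b)}\,\mathbb E\,w\big((1-h)y+hz,\ z+h(2b-U(y))+\sqrt{2h}\,G\big).
\]

\begin{lemma}\label{Lcone}
Gaussian convolution in $z$ preserves $\mathscr K$. So does $S_h$, for every $U\in\mathscr C$.
\end{lemma}

\begin{proof}
Let $g$ be a Gaussian density and $\hat w(y,z)=\int w(y,\zeta)g(\zeta-z)\,d\zeta$. Then $\hat w$ is nondecreasing, and it is log-concave by Pr\'ekopa's theorem on marginals \cite{Pr}. For $y_1<y_2$ and $z_1<z_2$, the composition formula \cite{Kar} gives
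\[
\det[\hat w(y_i,z_j)]=\iint_{\zeta_1<\zeta_2}\det[w(y_i,\zeta_l)]\,\det[g(\zeta_l-z_j)]\,d\zeta_1d\zeta_2 .
\]
The first determinant in the integral is nonpositive by \eqref{sub}, and the second is positive. Thus $\hat w\in\mathscr K$.

On $\{y>0\}$ consider the map $(y,z)\mapsto\big((1-h)y,\,h(2b-U(y))\big)+(hz,z)$. Its components are concave and nondecreasing, so composing $\hat w$ with it preserves monotonicity and log-concavity. It sends the corners of a coordinate rectangle to points $X,X+k,X+k',X+k+k'$ with $k,k'\in[0,\infty)^2$, so \eqref{sub} is preserved as well. The remaining factor in $S_h$ is a nondecreasing log-concave function of $y$ alone.
\end{proof}

Propagating log-concavity through a time discretization is an idea of Brascamp and Lieb \cite{BL}. The additional property \eqref{sub} is what will close the nonlinear problem.

\subsection{The linear half-space problem}
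Consider the diffusion
\[
dY=(Z-Y)\,dt,\qquad dZ=(2b-U(Y))\,dt+\sqrt2\,dB,\qquad(Y_0,Z_0)=(y,z),\quad y\ge0 .
\]
Let $(Y^0,Z^0)$ be the Gaussian process obtained by deleting the drift of $Z$. By Girsanov's theorem, $(Y,Z)$ exists and is unique in law, and on bounded time intervals its law is equivalent to that of $(Y^0,Z^0)$. Define
\[
w_t(y,z)=\mathbb E\Big[\mathbf 1_{\{Y>0\text{ on }(0,t]\}}\exp\Big(-b\int_0^t(U(Y_s)-b)\,ds\Big)\Big],\qquad w=\lim_{t\to\infty}w_t .
\]
The limit exists because $w_t$ decreases in $t$.

\begin{lemma}\label{Llin}
The function $w$ is jointly continuous in $(y,z)\ne(0,0)$ and $U\in\mathscr C$. It vanishes for $y=0$, $z<0$, and is positive if $y>0$ or $z>0$. Moreover $w\mathbf 1_{y>0}\in\mathscr K$, $w\ge1-e^{-b(\min\{y,z\}-L)}$, and in distributions on $\{y>0\}$,
\begin{equation}\label{weq}
\mathcal Aw:=(z-y)\pa_yw+(2b-U)\pa_zw+\pa_z^2w-b(U-b)w=0 .
\end{equation}
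\end{lemma}

\begin{proof}
\noindent$\bullet$ (Step A: escape to infinity) Suppose that $\min\{Y,Z\}\ge L+k$, $k>0$, at some stopping time. While $Y>L$, the process $Z$ is a Brownian motion with drift $b$, and $Y$ cannot reach $L$ before $Z$ does. Hence, with conditional probability at least $1-e^{-bk}$, $Y$ stays above $L$ forever. This gives the lower bound for $w$.

Since $2b-U\ge0$, we have $Y\ge Y^0$ and $Z\ge Z^0$ when the same $B$ is used. Let $T_k$ be the first time that $\min\{Y^0,Z^0\}\ge L+k$. It is a.s.\ finite, because $Z^0-Y^0$ is an Ornstein-Uhlenbeck process, hence $o(\sqrt t)$, whereas $\limsup B_t/\sqrt t=\infty$. Thus
\[
0\le w_t-w\le\mathbb P(T_k>t)+e^{-bk}.
\]
So $w_t\to w$ uniformly for $U\in\mathscr C$ and bounded $(y,z)$.

If $y>0$ or $z>0$, then with positive probability $Y^0>0$ on $(0,1]$ and $\min\{Y^0_1,Z^0_1\}>L+1$, because Wiener measure has full support. The same holds for $(Y,Z)$, so $w>0$. If $y=0$ and $z<0$, then $Y$ becomes negative at once, so $w=0$.

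\smallskip
\noindent$\bullet$ (Step B: continuity) The process $Y^0$ has $C^1$ paths, and its density is bounded locally uniformly in $t>0$. By Bulinskaya's lemma \cite[Section 4.5]{CL}, a.s.\ it has no zero at which its derivative vanishes. Write $w_t$ as an expectation over $(Y^0,Z^0)$ by Girsanov's formula, with the drift set to zero on $\{y\le0\}$. Let $(y,z,U)$ converge, with limit point $(y,z)\neq(0,0)$. The indicator converges a.s., since all zeros of the limiting path are transversal and a.s.\ $t$ is not one of them. The exponential factors converge in probability and are bounded in $L^2$. Thus $w_t$ is continuous, and so is $w$ by Step A.

\smallskip
\noindent$\bullet$ (Step C: structure and equation) The operator $S_h$ is one step of the Euler scheme for $(Y,Z)$, with killing and discount. The drift is continuous and uniqueness in law holds, so the scheme converges in law \cite[Theorem 11.2.3]{SV}. For $y>0$ the functional defining $w_t$ is a.s.\ continuous, by transversality. Hence $S_{t/j}^j1\to w_t$ on $\{y>0\}$, and Lemma \ref{Lcone} gives $w\mathbf 1_{y>0}\in\mathscr K$.

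For $\varphi\in C_c^\infty(\{y>0\})$, the adjoints satisfy $S_h^*\varphi=\varphi+h\mathcal A^*\varphi+o(h)$ in $L^1$, since $U$ is Lipschitz near the support of $\varphi$. Therefore $\pa_tw_t=\mathcal Aw_t$ in distributions. Letting $t\to\infty$ gives \eqref{weq}.
\end{proof}

Now put
\[
\Phi(y)=\int_y^\infty(U-b),\qquad\theta(y,p)=\Phi(y)+\log w(y,y+p),\qquad F=M_b\,e^\theta .
\]
On $\{y>0\}$, the function $\theta$ is locally Lipschitz, and it is concave and nondecreasing in $p$. Also $\theta\le\Phi(0)$, and $\theta\to0$ as $y\to\infty$, locally uniformly in $p$. Substitution in \eqref{weq} gives
\begin{equation}\label{Feq}
-p\,\pa_yF=\pa_p\big(\pa_pF+(p-U)F\big),\qquad F(0,p)=0\quad(p<0).
\end{equation}
In particular, $\pa_p^2F$ is locally bounded on $\{y>0\}$.

Let $\varrho(y)$, $\tu(y)$ and $\vartheta(y)$ be the mass, mean and variance of $F(y,\cdot)$. They are continuous on $[0,\infty)$, and they depend continuously on $U$. The first two moments of \eqref{Feq}, integrated from $y=\infty$, give
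\begin{equation}\label{flux}
\varrho\,\tu=b,\qquad\tu+\frac\vartheta\tu=b+\frac1b-\int_y^\infty s,\qquad\text{where }s:=1-\frac U\tu .
\end{equation}

\subsection{Approximate layers}
We now choose $U$ close to $\tu$.

\begin{proposition}\label{Papp}
There is $U\in\mathscr C$ for which
\begin{equation}\label{app}
b\le U\le\tu<b+\frac1b,\qquad0\le s\le\sigma,\qquad\int_0^\infty s\,dy\le2\sqrt\sigma,\qquad\tu'\le\vartheta-1 .
\end{equation}
\end{proposition}

\begin{proof}
\noindent$\bullet$ (Step A: consequences of $\mathscr K$) Let $U\in\mathscr C$ and $\Psi(y,z)=\log\int w(y,\zeta)M_0(\zeta-z)\,d\zeta$. At the point $(y,y+b)$,
\[
\Psi=\log\varrho-\Phi,\qquad\pa_z\Psi=\tu-b,\qquad\pa_z^2\Psi=\vartheta-1 .
\]
By Lemma \ref{Lcone} and \eqref{sub}, both $\pa_z\Psi$ and the right derivative $\pa_y^+\Psi$ are nonnegative and nonincreasing in each variable on $\{y>0\}$. Thus $\tu-b$ and
\[
m(y):=(\pa_y^+\Psi)(y,y+b)
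\]
are nonnegative and nonincreasing. Moreover $\tu(y+h)-b\le\pa_z\Psi(y,y+b+h)$ for $h>0$. This gives $\tu'\le\vartheta-1$ a.e.

Since $\pa_z\Psi$ is continuous, the right derivative of $y\mapsto\Psi(y,y+b)$ is $m+\tu-b$. Using $\varrho=b/\tu$, we find
\begin{equation}\label{mid}
-(\log\tu)'=m+\tu-U .
\end{equation}

\noindent$\bullet$ (Step B: a fixed point) Define
\[
\mathcal TU(y)=\max\Big\{b,\ \min\{\tu(0),2b\}\exp\Big(-\int_0^y(m+\sigma)\Big)\Big\}.
\]
Because $m$ is nonnegative and nonincreasing, $\mathcal TU$ is nonincreasing and convex. It equals $b$ for $y\ge L$. So $\mathcal T$ maps $\mathscr C$ into itself. By \eqref{mid},
\[
\int_0^ym=\log\frac{\tu(0)}{\tu(y)}+\int_0^y(U-\tu).
\]
Hence $\mathcal T$ is continuous, by Lemma \ref{Llin} and the bound $b\le\tu\le\tu(0)$. Schauder's theorem gives $U=\mathcal TU$.

\smallskip
\noindent$\bullet$ (Step C: the mismatch) Let $y_*$ be the first point where $U=b$. On $(0,y_*)$ we have $(\log U)'=-m-\sigma$. With \eqref{mid}, this gives
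\[
s'=\sigma-(\sigma+U)s .
\]
Since $U(0)=\min\{\tu(0),2b\}$, we have $s(0)\ge0$, and so $s\ge0$ on $[0,y_*]$. On $[y_*,\infty)$, $s=1-b/\tu$ is nonnegative and nonincreasing. Now \eqref{flux} shows that $\tu<b+1/b\le2b$. Therefore $s(0)=0$, and the differential equation gives $s\le\sigma$ everywhere.

Finally, $\tu\ge b\ge1$ implies $\tu+1/\tu\ge b+1/b$. By \eqref{flux} and $\vartheta\ge1+\tu'$,
\[
\int_y^\infty s\le-(\log\tu)'(y).
\]
Integrating, we get $\int_0^\infty ys\,dy\le\log2$. Splitting the integral of $s$ at $y=\sigma^{-1/2}$ gives $\int s\le2\sqrt\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{Pcor}}\label{S34}
Let $U$ be given by Proposition \ref{Papp}. The following inequality expresses the stability of the layer. The parameter $c$ in it is arbitrary, so it can be applied to a part of a distribution $f$, with $c$ the mean of all of $f$.

\begin{lemma}\label{Lkey}
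For a.e.\ $y>0$ the following holds. Let $c\in\R$, let $g(p)\ge0$ have compact support with $\sqrt g\in H^1$, and put $j=g'+(p-c)g$. Then
\[
\mathcal Q(g):=\int\Big(\frac{j^2}g-j\theta_p-pg\,\theta_y\Big)dp\ge-(U-b)\int(p-c)g\,dp-(\tu-U)|c-U|\int g\,dp .
\]
\end{lemma}

\begin{proof}
Put $\ell=\pa_p\log(g/F)$, $I=\int g\ell^2$ and $\Delta=c-U$. We have $j/g-\theta_p=\ell+b-c$. Multiplying \eqref{Feq} by $g/F$ gives
\[
-\int pg\,\theta_y=-\int g\ell\,(\pa_p\log F+p-U)=-\int g\ell\Big(\frac jg-\ell+\Delta\Big).
\]
Since $\int j=\int(p-c)g$, it follows that
\begin{align*}
\mathcal Q(g)&=I-\Delta\int g\ell+(b-c)\int(p-c)g\\
&=I-\Delta\int g\ell-\Delta\int(p-\tu)g+\Delta^2\rho_g-\Delta(\tu-U)\rho_g-(U-b)\int(p-c)g .
\end{align*}

Clearly $|\int g\ell|\le\sqrt{\rho_gI}$. Next, $-\pa_p^2\log F\ge1$. Hence $F/\varrho$ satisfies the logarithmic Sobolev and Talagrand inequalities with the Gaussian constants \cite{BE,OV}. That is, the squared Wasserstein distance to $F/\varrho$ is at most twice the relative entropy, which is at most the relative Fisher information. Applied to $g/\rho_g$, this gives $|\int(p-\tu)g|\le\sqrt{\rho_gI}$. So the first four terms above sum to at least $(\sqrt I-|\Delta|\sqrt{\rho_g})^2\ge0$.
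\end{proof}

It remains to truncate $\theta$. Let $f$ be as in Proposition \ref{Pcor}. Write $\rho,u,J,D$ for $\rho_f,u_f,J_f,D(f)$, and put $c=u_1$ and $E=D+\int p^2f\,d\xi$. Integration by parts gives
\[
\rho=\int p(p-c)f-\int pJ_1,\qquad\int|\xi-u|^2f=N\rho+\int(\xi-u)\cdot J .
\]
Consequently,
\begin{equation}\label{E}
\int(1+p^2+|\xi-u|^2)f\,d\xi+\int|J|\,d\xi\le CE .
\end{equation}

For small $y_0,\eta>0$ and large $y_1,R$, set
\[
\Gamma=\log\frac{e^\theta+\eta}{1+\eta},\qquad\alpha=\frac{e^\theta}{e^\theta+\eta},\qquad
\chi=\cos^2\Big(\frac\pi2\min\{1,(|\xi|/R-1)_+\}\Big),\qquad\beta=\chi\alpha .
\]
Then $\Gamma$ is bounded, $\nabla_{y,p}\Gamma=\alpha\nabla_{y,p}\theta$, $\alpha_p=\alpha(1-\alpha)\theta_p$, and $|\nabla\chi|^2\le CR^{-2}\chi(1-\chi)$. We work on $y_0\le y\le y_1+1$. Below, $C$ depends only on $b$ and $N$, while $C'$ may depend on all parameters except $R$.

For each fixed $\xi'=(\xi_2,\dots,\xi_N)$ take $g=\beta f$ in Lemma \ref{Lkey}, so that $j=\beta J_1+\beta_pf$. Expanding $j^2/g$, we find
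\begin{equation}\label{split}
\begin{aligned}
D-\int\big(J\cdot\nabla_\xi(\chi\Gamma)+pf\pa_y(\chi\Gamma)\big)\ge{}&\int\mathcal Q(\beta f)\,d\xi'-\int\Gamma J\cdot\nabla\chi\\
&+\int\Big((1-\beta)\frac{J_1^2}f-2\beta_pJ_1-\frac{\beta_p^2}\beta f+\beta_p\theta_pf\Big).
\end{aligned}
\end{equation}
We bound the three integrals on the right from below.

The second is at least $-C'E/R$, by \eqref{E}.

In the third, completing the square shows that the integrand is at least $f\big(\beta_p\theta_p-\beta_p^2/(\beta(1-\beta))\big)$. Apply the Cauchy-Schwarz inequality to the decomposition $1-\beta=\chi(1-\alpha)+(1-\chi)$. This gives
\[
\frac{\beta_p^2}{\beta(1-\beta)}\le\frac{(\chi\alpha)_p^2}{\chi\alpha}+\frac{(\chi(1-\alpha))_p^2}{\chi(1-\alpha)}+\frac{\chi_p^2}{1-\chi}=\frac{\chi_p^2}{\chi(1-\chi)}+\chi\alpha_p\theta_p .
\]
So the integrand is at least $f(\chi_p\alpha\theta_p-CR^{-2})$. For $p<0$ we have $\chi_p\theta_p\ge0$. For $p>0$, concavity gives $0\le\theta_p\le\theta(y,0)-\theta(y,-1)\le C'$. Hence the third integral is also at least $-C'E/R$.

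For the first, we use $\int(p-c)f\,d\xi=0$ and $|\beta-\chi(u)|\le1-\alpha+C|\xi-u|/R$ to obtain
\[
\Big|\int(p-c)\beta f\,d\xi\Big|\le C\Big(\sup_p\frac{1-\alpha(y,p)}{1+|p|}+\frac1R\Big)E .
\]
Let $\nu(\eta)$ be the supremum of $(1-\alpha)/(1+|p|)$ over $y_0\le y\le L$ and $p\in\R$. Since $\theta$ is locally bounded, $\nu(\eta)\to0$ as $\eta\to0$. By Lemma \ref{Lkey}, the first integral is at least $-C(s+\nu(\eta)\mathbf 1_{y\le L}+R^{-1})E$.

Now let $\psi(y)=\min\{1,(y_1+1-y)_+\}$ and $\Theta=\psi\chi\Gamma$. For a.e.\ $y\ge y_0$, the above bounds give
\[
\int\big(J\cdot\nabla_\xi\Theta+pf\pa_y\Theta\big)d\xi\le D+\omega(y)E,
\]
where
\[
\omega=C\psi s+C\nu(\eta)\mathbf 1_{y\le L}+C\,\mathbf 1_{y_1\le y\le y_1+1}\sup_p\frac{|\Gamma(y,p)|}{1+|p|}+\frac{C'}R\psi .
\]
The supremum here tends to zero as $y\to\infty$, because $\Gamma$ is bounded and tends to zero locally uniformly in $p$.

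We choose the parameters in the following order. First take $\sigma$ small, using \eqref{app}. Then take $y_0$ so small that $\int_0^\infty pF(y_0,p)\,dp\le b+\delta$. This is possible because the integral equals $b$ at $y=0$. Then take $\eta\le\delta$ small, $y_1$ large, and finally $R\ge1/\delta$ large. In this way $\|\omega\|_{L^1}+\|\omega\|_{L^\infty}\le\delta$. After translating $y$ by $y_0$ we have \eqref{cor1}. Since $e^{\chi\Gamma}\le\chi e^\Gamma+1-\chi\le e^\theta+\eta+|\xi|/R$, we also have \eqref{cor2} with $H=e^{\theta(y_0,\cdot)}$. \qed

\subsection{Proof of Theorem \ref{Tlayer}}
\noindent$\bullet$ (Step A: existence for $b\ge1$) Let $F^\sigma$ be the approximate layer of Proposition \ref{Papp}, and put $J^\sigma=\pa_pF^\sigma+(p-U)F^\sigma$. Multiply \eqref{Feq} by $\chi\theta$, with $\chi$ as above. We have $\theta_p=J^\sigma/F^\sigma+U-b$, and $F^\sigma(1+\theta^2)\le C_\sigma M_b$. The cutoff error is therefore at most $C_\sigma R^{-1}(\int\chi|J^\sigma|^2/F^\sigma)^{1/2}$. Integrate over a compact interval of $y$, let $R\to\infty$, and then let the interval exhaust $(0,\infty)$. Since $(U-b)\int J^\sigma dp=(U-b)\varrho(\tu-U)\ge0$, we get
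\begin{equation}\label{entapp}
\iint\frac{|J^\sigma|^2}{F^\sigma}\,dp\,dy+\int_0^\infty pF^\sigma(0,p)\log\frac{F^\sigma(0,p)}{M_b}\,dp\le0 .
\end{equation}

Next, \eqref{flux} can be written as
\[
1-\vartheta=(\tu-b)(\tu-1/b)+\tu\int_y^\infty s .
\]
With \eqref{app} this gives $\tu'\le-(\tu-b)^2$, and hence $\tu-b\le1/(b+y)$. It also gives $\vartheta\ge y/(b+y)-4b\sqrt\sigma$. A log-concave probability density on $\R$ with variance $\vartheta$ is bounded by $\vartheta^{-1/2}$ \cite[Lemma 5.5]{LV}. Thus $F^\sigma$ is locally bounded on $\{y>0\}$, uniformly as $\sigma\to0$.

The function $e^{\Phi(0)-\Phi(y)}F^\sigma/M_b$ is nondecreasing in $y$ and $p$, and $\Phi$ is $b$-Lipschitz. So a subsequence of $F^\sigma$ converges a.e.\ to some $F$. The slices $F^\sigma(y,\cdot)$ have uniformly sub-Gaussian tails, by the logarithmic Sobolev inequality. Hence all velocity moments converge, and $U,\tu\to u_F$ a.e. By \eqref{entapp}, the functions $pF^\sigma(0,p)$ are weakly compact in $L^1$, and $J^\sigma\to J_F$ weakly in $L^1_{loc}$. So \eqref{Lweak} holds, and \eqref{Lent} follows by lower semicontinuity. Monotonicity, log-concavity and the bound on $u_F$ pass to the limit.

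It remains to check the far field. By monotonicity, $F/\rho_F-M_b$ changes sign at most once, say at $p_*$, from negative to positive. Hence $\int|p-p_*|\,|F/\rho_F-M_b|\,dp=u_F-b$. The negative part of this difference is at most $M_b\le1$ and carries half of its $L^1$ norm. Splitting at distance $\sqrt{u_F-b}$ from $p_*$ gives $\|F/\rho_F-M_b\|_{L^1}\le4\sqrt{u_F-b}$. Since $\rho_F=b/u_F\to1$ and the tails are uniformly sub-Gaussian, $F$ is a Knudsen layer.

\smallskip
\noindent$\bullet$ (Step B: necessity of $b\ge1$) Let $F$ be any Knudsen layer, with $b\in\R$. By \eqref{Lent}, $\int D(F)\,dy$ and $\int p(1+p^2)F_+\,dp$ are finite. Test functions affine in $p$ in \eqref{Lweak} give
\[
\int_0^\infty pF_+\,dp=b,\qquad\int_0^\infty p^2F_+\,dp=b^2+1 .
\]
In particular $b>0$.

Let $\Theta$ be given by Proposition \ref{Pcor} for $N=1$ and the sonic velocity $1$. By \eqref{Lweak} and \eqref{cor1}, $\int pF_+\Theta(0,p)\,dp\ge-\int D(F)\,dy-C\delta$. Young's inequality and \eqref{cor2} then give
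\[
\int_0^\infty pF_+\log\frac{F_+}{bM_1}\,dp\ge\int_0^\infty p\big(F_++F_+\Theta-bM_1e^\Theta\big)dp\ge-\int D(F)\,dy-C\delta .
\]
Let $\delta\to0$ and subtract \eqref{Lent}. We obtain
\[
0\le\frac1b\int_0^\infty pF_+\log\frac{M_b}{bM_1}\,dp=\frac{b^2}2-b+\frac32-\frac1b-\log b .
\]
The right-hand side vanishes at $b=1$ and has derivative $(b-1)^2(b+1)/b^2$. It is therefore negative for $0<b<1$. Hence $b\ge1$. \qed

\section{Local solvability of the two-phase fluid system}\label{S4}

In this section we prove Theorem \ref{Tstrong}. In both cases we apply Schauder's theorem to the fluid velocity. It ranges over the fields with $v(0)=v_0$ and $v|_{\pa\om}=0$ whose norm, specified below, is at most $A$. This set is convex and compact in $C(\bar\om\times[0,T])$. Given $v$, we solve the continuity equation for $n$, a hyperbolic problem for $(\rho,u)$, and a linear parabolic problem for the new velocity $\hat v$. Each of these problems has a unique solution with uniform bounds, so the map $v\mapsto\hat v$ is continuous by compactness. We write
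\[
G=\rho(u-v)-nv\cdot\nabla v-\nabla n^\gamma .
\]
Constants $C_0$ depend only on the data, and $C_A$ also on $A$. The time $T\le1$ is chosen small after $A$.

\subsection{Supersonic data}
Following \cite{Va}, we use the norm $\|v\|_{L^2H^3}+\|\pa_tv\|_{L^2H^1}+\|\pa_tv\|_{L^\infty L^2}$. By interpolation, $\|v\|_{L^\infty H^2}\le C_A$. For small $T$, the transport estimates give $\|n\|_{L^\infty H^2}+\|1/n\|_{L^\infty}\le C_0$ and $\|\pa_tn\|_{L^\infty H^1}\le C_A$.

Extend $\log\rho_0,u_0$ and $v$ to $\R^3$ by a Sobolev extension operator. The Euler equations are symmetric hyperbolic in $(\log\rho,u)$, and $\|v\|_{L^1H^3}\le CA\sqrt T$. So for small $T$ they have a unique solution, bounded by $C_0$ in $C([0,T];H^3(\R^3))$ \cite{Ka}. It is Lipschitz in $(x,t)$ with constant $C_A$. Hence $u\cdot r>1$ persists on $\pa\om$ for small $T$.

These bounds give $\|G\|_{L^\infty H^1}+\|\pa_tG\|_{L^\infty H^{-1}}\le C_A$. Let $\hat v$ solve $n\pa_t\hat v-\Delta\hat v=G$ with the same initial and boundary values as $v$. Then
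\[
\frac12\frac d{dt}\int n|\pa_t\hat v|^2+\int|\nabla\pa_t\hat v|^2=\langle\pa_tG,\pa_t\hat v\rangle-\frac12\int\pa_tn\,|\pa_t\hat v|^2,
\]
and $\|\pa_t\hat v(0)\|_{L^2}\le C_0$. By Gr\"onwall's lemma and elliptic regularity, the norm of $\hat v$ is at most $C_0+C_A\sqrt T$. Take $A=C_0+1$ and $T$ small. A fixed point is a strong solution.

\subsection{Radial data}
Here all functions are radial, and $x\in(x_1,x_2)$ denotes the radius. We use the norm $\|v\|_{L^6W^{2,6}}+\|\pa_tv\|_{L^6L^6}$. By the parabolic embedding, $\|v\|_{L^\infty W^{1,\infty}}\le C_A$. Constants $C$ below may depend on $A$, but not on the parameter $k$.

\subsubsection{A penalized Euler system}
Let $z_\pm=u\pm\log\rho$ and $c_\pm=1\pm2/x$. Extend $c_\pm$ and the initial values of $z_\pm$ to $x\in\R$ by their end values, and extend $v$ by zero. Put
\[
K=3+\max_\pm\|z_\pm(0)\|_{L^\infty},\qquad\psi_+=\min\{1,(x_1-x)_+\},\qquad\psi_-=\min\{1,(x-x_2)_+\}.
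\]
For $k\ge1$ consider on the whole line
\begin{equation}\label{pen}
\pa_tz_\pm+(u\pm1)\pa_xz_\pm=v-c_\pm u\mp k\psi_\pm(K\pm z_\pm)_+,\qquad u=\tfrac12(z_++z_-).
\end{equation}
On $(x_1,x_2)$ these are the radial Euler equations. By the method of characteristics, \eqref{pen} has a unique Lipschitz solution as long as $q_\pm=\pa_xz_\pm$ stay bounded. For small $T$, independently of $k$, integration along characteristics gives $|z_\pm|\le K+1$. It also gives $z_+\ge2-K$ for $x\ge x_m:=(x_1+x_2)/2$, since the characteristics reaching these points have not met $\{x<x_1\}$.

The following computation is justified by mollifying the data and the source terms. Along characteristics,
\[
\dot q_\pm=-\tfrac12(q_++q_-)(q_\pm+c_\pm)+\pa_xv-c_\pm'u+\lambda_\pm-\nu_\pm q_\pm ,
\]
where $0\le\lambda_\pm,\nu_\pm\le Ck$, and these two coefficients vanish outside the support of $\psi_\pm$. Let $m(t)$ be the largest of the numbers $\|c_\pm\|_{L^\infty}$ and $\sup_x(-q_\pm)$. Then $m'\le2m^2+C$. So $q_\pm\ge-C$ on an interval $[0,T]$ independent of $k$.

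It follows that $\dot q_\pm\le-q_\pm^2/4+\lambda_\pm$ whenever $q_\pm\ge C$. Thus the solution exists on $[0,T]$. Since the characteristic speeds are bounded, the same Riccati inequality gives
\begin{equation}\label{ole}
-C\le q_+\le C+\frac C{x-x_1}\quad(x>x_1),\qquad-C\le q_-\le C+\frac C{x_2-x}\quad(x<x_2).
\end{equation}

We next derive the boundary condition. For $x\ge x_m$ we have $q_+\le C$ and $K-z_-\ge2(1-u)$. Adding the equations \eqref{pen} gives $\pa_tu+(u-1)\pa_xu\ge-C+k\psi_-(1-u)_+$. Hence $\zeta=(1-u)_+$ satisfies
\[
\pa_t\zeta-\tfrac12\pa_x\zeta^2+k\psi_-\zeta\le C .
\]
The bounded functions $I_k(x)=\int_0^T\zeta^2dt$ therefore obey $I_k'\ge-C+k\psi_-I_k/C$. This implies $\int_{x_2}^{x_2+1}\psi_-I_k\le C/k$, and $I_k(x)\le I_k(x')+C(x'-x)$ for $x_m\le x<x'$. Averaging over $x'$ slightly larger than $x_2$, we find
\begin{equation}\label{bc}
\limsup_{k\to\infty}\int_0^T(1-u)_+^2(x,t)\,dt\le C(x_2-x),\qquad x_m\le x<x_2 .
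\end{equation}
The same argument gives the corresponding bound for $(1+u)_+$ near $x_1$.

\subsubsection{Coupling and passage to the limit}
The transport estimates give $\|\log n\|_{L^\infty W^{1,6}}+\|\pa_tn\|_{L^\infty L^6}\le C_A$. By interpolation, $\|n-n_0\|_{L^\infty}\le C_A\sqrt T$. With $(\rho,u)$ given by \eqref{pen}, let $\hat v$ solve
\[
n_0\pa_t\hat v-\Delta\hat v=G+(n_0-n)\pa_tv
\]
with the same initial and boundary values as $v$. The right-hand side has norm at most $C_AT^{1/6}$ in $L^6(\om\times(0,T))$. By maximal $L^6$ regularity \cite[Theorem IV.9.1]{LSU}, the norm of $\hat v$ is at most $C_0+C_AT^{1/6}$. By uniqueness, $\hat v$ is radial. So for each $k$ there is a fixed point, with $A=C_0+1$ and $T$ independent of $k$.

Let $k\to\infty$. Along a subsequence, $(n,v)$ converges uniformly, and weakly in the above spaces, to an element of $\mathcal X_T$. By \eqref{ole}, $(\log\rho,u)$ converges locally uniformly on $\om\times[0,T]$. The limit solves \eqref{lim}. It satisfies Definition \ref{Dstrong} (i) and (ii) by \eqref{ole}, and (iii) by \eqref{bc}. This completes the proof of Theorem \ref{Tstrong}. \qed

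\end{document}
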